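\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Stability of traveling vortex pairs]{Stability without uniqueness for traveling vortex pairs with a general vorticity function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study traveling vortex pairs of the planar incompressible Euler equations with a general increasing, locally Lipschitz vorticity function. We prove that every pair which maximizes the energy-Casimir functional under constraints on circulation and impulse is orbitally stable by itself, with a square-root estimate. No concentration, homogeneity or closeness to an explicit solution is assumed. We also show that such maximizers need not be unique up to translation. The main step is a nondegeneracy theorem for isovortical variations, which comes from counting sign changes on the axis of the pair.
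\end{abstract}

\maketitle

\section{Introduction and Main results}

In terms of the vorticity $\omega$ and the stream function $\Psi$, the Euler equations for an ideal fluid in the plane read
\begin{equation}\label{euler}
\partial_t\omega+\mathbf v\cdot\nabla\omega=0,\qquad \mathbf v=(\partial_2\Psi,-\partial_1\Psi),\qquad -\Delta\Psi=\omega .
\end{equation}
Two point vortices of opposite strengths move along parallel lines at a constant speed. Traveling vortex pairs are the regular solutions of \eqref{euler} which behave in the same way.

We consider vorticities that are odd in $x_1$, and work in $\Pi=\{x\in\R^2\mid x_1>0\}$. There $\Psi=\G\omega$, where
\[
\G\xi(x)=\int_\Pi G(x,y)\xi(y)\,dy,\qquad G(x,y)=\frac1{4\pi}\log\Big(1+\frac{4x_1y_1}{|x-y|^2}\Big).
\]
Bounded data with bounded support generate a unique global solution, which is transported by an area-preserving flow of $\Pi$. It conserves the energy, the impulse and the circulation (see \cite{MB}),
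\[
E(\omega)=\frac12\int_\Pi\omega\,\G\omega\,dx,\qquad I(\omega)=\int_\Pi x_1\omega\,dx,\qquad \Gamma(\omega)=\int_\Pi\omega\,dx .
\]

Given a vorticity function $f$, we call $\zeta\not\equiv0$ a \emph{vortex pair} if it is bounded, has bounded support, and satisfies
\begin{equation}\label{pair}
\zeta=f(\psi),\qquad \psi=\G\zeta-Wx_1-\mu\qquad\text{in }\Pi,
\end{equation}
for some speed $W>0$ and flux constant $\mu\ge0$. Then $\zeta(x_1,x_2+Wt)$ solves \eqref{euler}.

The classical example is the Lamb dipole, for which $f(s)=s_+$ and $\mu=0$. Many other pairs are known to exist. Norbury \cite{Nor} and Smets and Van Schaftingen \cite{SV} found them by working with the stream function. Turkington \cite{Tur} and Burton \cite{Bu88} worked with the vorticity, following ideas of Kelvin, Arnold \cite{Ar} and Benjamin \cite{Be}. By the latter method, Cao, Lai and Zhan \cite{CLZ} desingularized the point vortex pair for a general nondecreasing $f$.

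Much less is known about stability. Burton, Nussenzveig Lopes and Lopes Filho \cite{BNL} proved that a \emph{set} of maximizers is stable; see also \cite{AC,ACJSW,Bu21}. This leaves open the possibility that a perturbed pair drifts through that set and changes its shape. Drift has been excluded by proving that the maximizer is unique up to translation, which is known only in special situations. These include the Lamb dipole \cite{Bu96,AC} and concentrated patches \cite{CQZZ}. Recently Abe, Jeong, Qin and Zhan \cite{AJQZ} treated $f(s)=s_+$ near the Lamb dipole and for large impulse, and left the intermediate range open. For the Lamb dipole there are also a quantitative theory \cite{LSZ} and a result without sign condition \cite{ACJQ}. Nondegeneracy of a touching pair of patches was proved in \cite{DMW}.

Our purpose is to prove stability of individual pairs for a general $f$ and for all values of the parameters. We always assume
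\begin{itemize}
\item[(H1)] $f$ is locally Lipschitz and nondecreasing, $f=0$ on $(-\infty,0]$, and $f>0$ on $(0,\infty)$.
\end{itemize}
In some statements we also assume
\begin{itemize}
\item[(H2)] $f$ is strictly increasing on $(0,\infty)$.
\end{itemize}
Set
\[
\|\xi\|_X=\|\xi\|_{L^2(\Pi)}+\int_\Pi(1+x_1)|\xi|\,dx .
\]
We say that a vortex pair $\zeta$ is \emph{stable} if there are $\delta_0,C>0$ with the following property. Whenever $\omega_0\ge0$ is bounded, has bounded support in $\Pi$, and satisfies $\|\omega_0-\zeta\|_X\le\delta_0$, the solution with initial value $\omega_0$ obeys
\begin{equation}\label{stab}
\sup_{t\in\R}\ \inf_{s\in\R}\ \|\omega(t)-\zeta(\cdot+s\mathbf e_2)\|_X\le C\,\|\omega_0-\zeta\|_X^{1/2}.
\end{equation}

For any vortex pair we have $\nabla\psi\neq0$ a.e.\ (Lemma \ref{le1}). Hence $V=f'(\psi)$ is a well-defined, bounded, nonnegative function with bounded support. Let $H$ be the completion of $C_c^\infty(\Pi)$ in the norm $\|\nabla\cdot\|_{L^2}$, and let $L^2_V=L^2(\Pi,V\,dx)$. The second variations with respect to the stream function and to the vorticity are
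\[
Q(\phi)=\int_\Pi\big(|\nabla\phi|^2-V\phi^2\big)dx\quad(\phi\in H),\qquad
q(h)=\int_\Pi Vh\,\big(h-\G(Vh)\big)dx\quad(h\in L^2_V).
\]
The Morse index of $\zeta$ is the largest dimension of a subspace on which $Q$ is negative definite.

Our first theorem says that the necessary second-order conditions already imply stability.

\begin{theorem}\label{thm1}
Let $f$ satisfy (H1), and let $\zeta$ be a vortex pair. Suppose that one of the following holds.
\begin{itemize}
\item[(i)] The Morse index of $\zeta$ is at most one.
\item[(ii)] $f$ satisfies (H2), and there is a continuous nondecreasing function $b$ on $\R$, positive on $(0,\infty)$, such that
\[
q(h)\ge0\qquad\text{whenever}\qquad\int_\Pi x_1Vh\,dx=\int_\Pi b(\psi)Vh\,dx=0 .
\]
\end{itemize}
Then $\zeta$ is stable.
\end{theorem}

\begin{remarks}
\leavevmode
\begin{itemize}
\item[1)] No strict inequality and no information on the kernel of $Q$ is assumed. Touching pairs ($\mu=0$) are included.
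\item[2)] Condition (i) arises for extremals under one constraint. Condition (ii) arises when the impulse and one more Casimir are prescribed, and it allows Morse index two. The choice $b=1$ corresponds to prescribing the circulation. The choice $b(s)=s+\mu$ corresponds to maximizing $E$ at fixed impulse and fixed Casimir, as in \cite{ACJSW}.
\end{itemize}
\end{remarks}

We apply this to the vorticity method. Let $F(t)=\int_0^tf$, let $J(s)=\sup_{t\in\R}(st-F(t))$, and put
\[
\mathcal E(\xi)=E(\xi)-\int_\Pi J(\xi)\,dx .
\]
For the existence and boundedness of maximizers we use a growth condition:
\begin{itemize}
\item[(H3)] $f(s)\le C(1+s)^k$ for $s\ge0$, for some $k\ge1$ and $C>0$.
\end{itemize}
With $p=1+1/k$ and $\kappa,m>0$, define
\[
\mathcal A_{\kappa,m}=\{\xi\in L^p(\Pi)\mid\xi\ge0,\ \Gamma(\xi)\le\kappa,\ I(\xi)\le m\},\qquad e(\kappa,m)=\sup_{\mathcal A_{\kappa,m}}\mathcal E .
\]
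The inequality $e(\kappa,m)>0$ says only that $0$ is not a maximizer. For each $\kappa$ it holds when $m$ is large.

\begin{theorem}\label{thm2}
Let $f$ satisfy (H1)--(H3), and let $\kappa,m>0$ be any numbers with $e(\kappa,m)>0$. Then $\mathcal E$ attains its maximum on $\mathcal A_{\kappa,m}$. Every maximizer is a stable vortex pair with impulse $m$.
\end{theorem}

For $f(s)=\lambda s_+$ this gives the stability of each dipole in the family of \cite{AC,AJQZ}, including the intermediate range. Theorem \ref{thm1} also applies to the desingularized pairs.

\begin{corollary}\label{cor}
If $f$ is locally Lipschitz, then each of the vortex pairs constructed in the two main theorems of \cite{CLZ} is stable.
\end{corollary}

Our last result shows that Theorem \ref{thm2} cannot be reached through uniqueness.

\begin{theorem}\label{thm3}
There is a bounded Lipschitz function $f$ satisfying (H1) and (H2) for which $e(1,1)>0$ and $\mathcal E$ has two maximizers on $\mathcal A_{1,1}$ that are not rearrangements of each other. In particular they are not translates of each other.
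\end{theorem}

\begin{remark}
We do not treat discontinuous or merely H\"older continuous $f$, or perturbations that are not odd in $x_1$ and nonnegative in $\Pi$. Nor do we settle the stability of each maximizer in an arbitrary rearrangement class, the setting of \cite{BNL,Bu21}.
\end{remark}

The proof of Theorem \ref{thm1} goes as follows. If \eqref{stab} fails, we obtain a null direction of $q$ along which the impulse and \emph{all} Casimirs are stationary. Together with a dilation identity, this forces the Lagrange multipliers to be stationary as well. We thus get a solution $\phi$ of $-\Delta\phi=V\phi$ with zero circulation and zero impulse, which we may take even in $x_2$. The balance of forces makes $\partial_1\phi$ change sign at least four times on $\partial\Pi$. Adding a small multiple of the translation mode creates a fifth change near infinity. This produces four nodal domains, while Courant's argument allows only three.

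Combining nodal domains with Poho\v zaev identities goes back to Lin's work on convex planar domains \cite{Lin}. Counting boundary zeros of linear combinations of eigenfunctions is familiar from multiplicity bounds \cite{Nad}. The transported comparison function in Lemma \ref{le6} is a variant of a device of Burton \cite{Bu05}.

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

Integrals without a stated domain are over $\Pi$, and $\|\cdot\|_r$ is the norm of $L^r(\Pi)$. We start with some estimates for $G$. From its formula,
\begin{equation}\label{G1}
0<G(x,y)\le\frac1{2\pi}\log_+\frac1{|x-y|}+\frac1{4\pi}\log(1+2x_1)+\frac1{4\pi}\log(1+2y_1).
\end{equation}
Hence, for $r>1$,
\begin{equation}\label{G2}
|\G\xi(x)|\le C_r\Big(\|\xi\|_r+\int(1+y_1)|\xi|\,dy\Big)\big(1+\log(1+x_1)\big).
\end{equation}
In particular $|\int\xi\,\G\eta\,dx|\le C\|\xi\|_X\|\eta\|_X$.

For $0<a\le1/2$ we also have $G\le C_a(x_1y_1)^a|x-y|^{-2a}$. The Hardy--Littlewood--Sobolev inequality bounds $E(\xi)$ by $C_a\|x_1^a\xi\|_{2/(2-a)}^2$, and H\"older's inequality then gives
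\begin{equation}\label{G3}
E(\xi)\le C_a\,I(|\xi|)^{2a}\,\|\xi\|_r^{2-2a},\qquad r=\frac{2-2a}{2-3a}\in(1,2].
\end{equation}
Finally, $2E(\xi)=\|\nabla\G\xi\|_2^2$, so $\sqrt E$ is a norm. If $D\subset\Pi$ is bounded and $r>1$, then $\G:L^r(D)\to C(\overline D)$ is compact, so $E$ is weakly sequentially continuous on $L^r(D)$.

\subsection{Proof of Theorem \ref{thm1}}
Fix a vortex pair $\zeta$. We write $A=\{\psi>0\}=\{\zeta>0\}$ for its core, and $L$ for the Lipschitz constant of $f$ on $(-\infty,\max\psi+1]$. The function $\zeta$ is Lipschitz and vanishes on $\partial\Pi$. By odd reflection, $\psi\in C^2(\overline\Pi)$. Put
\[
v(t)=\partial_1\G\zeta(0,t).
\]

\subsubsection{The second variation}
The first lemma is a standard application of moving planes, and does not use (i) or (ii).

\begin{lemma}\label{le1}
After a translation in $x_2$, the function $\psi$ is even in $x_2$ and $\partial_2\psi<0$ in $\Pi^+=\Pi\cap\{x_2>0\}$. Moreover $v$ is even and $v'(t)<0$ for $t>0$.
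\end{lemma}

\begin{proof}
On $\Sigma_\lambda=\Pi\cap\{x_2>\lambda\}$ let $w_\lambda(x)=\psi(x_1,2\lambda-x_2)-\psi(x)$. We have $-\Delta w_\lambda\ge-L|w_\lambda|\chi_A$. Testing with the negative part $w_\lambda^-$ and using the embedding $H\subset L^4(A)$, we get
\[
\int_{\Sigma_\lambda}|\nabla w_\lambda^-|^2dx\le C\,\big|A\cap\Sigma_\lambda\cap\{w_\lambda<0\}\big|^{1/2}\int_{\Sigma_\lambda}|\nabla w_\lambda^-|^2dx .
\]
Thus $w_\lambda\ge0$ whenever the measure on the right is small, and in particular for large $\lambda$.

Let $s$ be the infimum of those $\lambda_0$ such that $w_\lambda\ge0$ for all $\lambda\ge\lambda_0$. It is finite, because $\G\zeta$ is positive and tends to zero at infinity. The function $w_s$ is nonnegative, and it is superharmonic since $f$ is nondecreasing. If $w_s>0$, the measure above is small for $\lambda$ near $s$, contrary to the definition of $s$. Hence $w_s\equiv0$, and we translate so that $s=0$.

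Now $-\partial_2\psi$ is nonnegative, superharmonic and nonzero in $\Pi^+$, and it vanishes on $\partial\Pi$. The strong maximum principle and Hopf's lemma give the remaining assertions.
\end{proof}

It follows that the preimage under $\psi$ of a null set is null. So $f$ is differentiable at $\psi(x)$ for a.e.\ $x$, and $\nabla\zeta=V\nabla\psi$. Let
\[
\mathcal N=\{\phi\in H\mid\phi=\G(V\phi)\}.
\]
Elements of $\mathcal N$ belong to $C^1(\overline\Pi)$, solve $-\Delta\phi=V\phi$, and vanish on $\partial\Pi$ and at infinity. One such element is $\partial_2\psi$. Expanding the squares shows that
\begin{equation}\label{Qq}
Q(\phi)-q(\phi)=\|\nabla(\phi-\G(V\phi))\|_2^2,\qquad q(h)-Q(\G(Vh))=\int V\big(h-\G(Vh)\big)^2dx .
\end{equation}
Therefore $q$ and $Q$ have the same index.

The variations $Vh$ which preserve the impulse and all Casimirs to first order are described by
\[
\mathcal T=\Big\{h\in L^2_V\ \Big|\ \int x_1Vh\,dx=0,\ \ \int g(\psi)Vh\,dx=0\ \text{ for all }g\in C(\R)\Big\}.
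\]

Next we consider the dilation mode $h_0=x\cdot\nabla\psi$, for which $Vh_0=x\cdot\nabla\zeta$. Since $G(\lambda x,\lambda y)=G(x,y)$, we have $\G(x\cdot\nabla\zeta)=x\cdot\nabla\G\zeta-2\G\zeta$. Writing $q(\cdot,\cdot)$ for the symmetric bilinear form of $q$, we obtain
\begin{equation}\label{dil1}
q(h_0,h)=\int Vh\,\big(2(\psi+\mu)+Wx_1\big)dx\qquad(h\in L^2_V).
\end{equation}
For continuous $g$ put $c_g(t)=\int_0^tg(s)f'(s)\,ds$. Integration by parts gives
\begin{equation}\label{dil2}
\int x_1Vh_0\,dx=-3I(\zeta),\qquad\int g(\psi)Vh_0\,dx=-2\int c_g(\psi)\,dx .
\end{equation}
By \eqref{dil1} and \eqref{dil2},
\begin{equation}\label{dil3}
q(h_0)<0,\qquad q(h_0,h)=0\quad\text{for all }h\in\mathcal T .
\end{equation}

For the rest of this subsection we assume (i) or (ii).

\begin{lemma}\label{le2}
There is a closed subspace $Z\supset\mathcal T$ of codimension at most two in $L^2_V$ on which $q\ge0$. If $h\in\mathcal T$ and $q(h)\le0$, then $h=\G(Vh)$ in $L^2_V$.
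\end{lemma}

\begin{proof}
In case (i), let $Z=\{h\mid q(h_0,h)=0\}$. It contains $\mathcal T$ by \eqref{dil3}. Since $q(h_0)<0$ and $q$ has index at most one, $q\ge0$ on $Z$. If $h\in\mathcal T$ and $q(h)\le0$, the Cauchy--Schwarz inequality shows that $q(h,\cdot)$ vanishes on $Z$. It also vanishes on $h_0$, hence on all of $L^2_V$. This is the assertion.

In case (ii), let $Z$ be the subspace in the hypothesis. Take $h\in\mathcal T$ with $q(h)\le0$, and set $\phi=\G(Vh)$. Again $q(h,\cdot)$ vanishes on $Z$, so there are constants $\alpha,\beta$ with
\[
h=\phi-\alpha x_1-\beta b(\psi)\qquad\text{in }L^2_V .
\]
We use the right-hand side as a continuous representative of $h$ on $\Pi$. We must show that $\alpha=\beta=0$. From \eqref{dil3} and \eqref{dil2},
\begin{equation}\label{ab1}
0=q(h,h_0)=\int Vh_0\,(h-\phi)\,dx=3\alpha I(\zeta)+2\beta\int c_b(\psi)\,dx .
\end{equation}

To get a second relation, let
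\[
\nu(t)=\int_{\{\psi=t\}}\frac{h}{|\nabla\psi|}\,d\mathcal H^1,\qquad t>0 .
\]
These level sets are compact subsets of $\Pi$. Thus $\nu$ is continuous on the open set of positive regular values of $\psi$, which has full measure by Sard's theorem. Since $h\in\mathcal T$, the coarea formula gives $f'\nu=0$ a.e. By (H1) and (H2), the set $\{f'>0\}$ has positive measure in every subinterval of $(0,\infty)$. Hence $\nu=0$ at all positive regular values, and so $\int\zeta h\,dx=\int_0^\infty f\nu\,dt=0$. On the other hand,
\[
\int\zeta\phi\,dx=\int Vh\,\G\zeta\,dx=\int Vh\,(\psi+\mu+Wx_1)\,dx=0 .
\]
Subtracting, we find
\begin{equation}\label{ab2}
\alpha I(\zeta)+\beta\int b(\psi)\zeta\,dx=0 .
\end{equation}
As $b$ is nondecreasing, $c_b(\psi)\le b(\psi)\zeta$. As $b$ is positive on $(0,\infty)$, it follows that $2\int c_b(\psi)\,dx<3\int b(\psi)\zeta\,dx$. So \eqref{ab1} and \eqref{ab2} force $\alpha=\beta=0$.
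\end{proof}

\subsubsection{Sign changes on the axis}

\begin{lemma}\label{le3}
Let $\phi\in\mathcal N$. There are no six points $s_1<\dots<s_6$ at which $\partial_1\phi(0,\cdot)$ is nonzero with alternating signs.
\end{lemma}

\begin{proof}
We first show that $\{\phi\neq0\}$ has at most three components. Suppose that $N_1,\dots,N_4$ are distinct components, and let $\phi_i=\phi\chi_{N_i}$. The functions $(|\phi|-\varepsilon)_+\chi_{N_i}$ have compact support in $\Pi$. Testing the equation with them and letting $\varepsilon\to0$, we see that $\phi_i\in H$ and $Q(\phi_i)=0$.

Some nonzero combination $\Phi$ of $\phi_1,\phi_2,\phi_3$ belongs to $Z$. Then $0\le q(\Phi)\le Q(\Phi)=0$, and \eqref{Qq} gives $\Phi\in\mathcal N$. But $\Phi$ vanishes on the open set $N_4$. This contradicts the unique continuation property of $-\Delta-V$ with bounded $V$.

Now suppose that six such points exist. Near $(0,s_j)$ in $\Pi$, the function $\phi$ has the sign of $\partial_1\phi(0,s_j)$, so each $s_j$ determines a component $M_j$ of $\{\phi\ne0\}$. There are at most three components, so one of the two signs occurs on only one of them. Reversing the order of the points if necessary, we may assume that $M_1=M_3=M_5$.

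A simple arc in $M_1$ from $(0,s_1)$ to $(0,s_3)$ separates $M_2$ from $M_4$ and $M_6$. A simple arc in $M_1$ from $(0,s_3)$ to $(0,s_5)$ separates $M_4$ from $M_6$. Hence $M_1,M_2,M_4,M_6$ are distinct, which is a contradiction.
\end{proof}

\begin{lemma}\label{le4}
If $\phi\in\mathcal N$ and $\int V\phi\,dx=\int x_1V\phi\,dx=0$, then $\phi$ is a multiple of $\partial_2\psi$.
\end{lemma}

\begin{proof}
Since $V$ is even in $x_2$, the odd and even parts of $\phi$ both satisfy the hypotheses.

Suppose that $\phi$ is odd. The solution $\partial_2\psi$ does not vanish in $\Pi^+$, so
\[
Q(\varphi)=\int_{\Pi^+}(\partial_2\psi)^2\,\Big|\nabla\frac{\varphi}{\partial_2\psi}\Big|^2dx\qquad\text{for }\varphi\in C_c^\infty(\Pi^+).
\]
The function $\phi\chi_{\Pi^+}$ is a limit in $H$ of such $\varphi$, and $Q(\phi\chi_{\Pi^+})=0$. Hence $\phi/\partial_2\psi$ is constant.

Suppose now that $\phi$ is even. We show that $\phi=0$. Put $a(t)=\partial_1\phi(0,t)$, which is continuous and even. For bounded $\xi$ with bounded support,
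\begin{equation}\label{pois}
\partial_1\G\xi(0,t)=\frac1\pi\int\frac{y_1\,\xi(y)}{y_1^2+(t-y_2)^2}\,dy .
\end{equation}
Taking $\xi=V\phi$ and integrating in $t$, we get
\begin{equation}\label{a1}
\int_\R a\,dt=\int V\phi\,dx=0 .
\end{equation}

Next write $\Psi=\G\zeta$ and integrate over $\Pi$ the identity
\[
\operatorname{div}\big(\partial_1\phi\,\nabla\Psi+\partial_1\Psi\,\nabla\phi-(\nabla\Psi\cdot\nabla\phi)\,\mathbf e_1\big)=-\zeta\,\partial_1\phi-V\phi\,\partial_1\Psi .
\]
Both gradients are $O(|x|^{-2})$, so there is no contribution from infinity. Since $\partial_1\zeta=V(\partial_1\Psi-W)$, the result is
\begin{equation}\label{a2}
\int_\R va\,dt=\int\big(V\phi\,\partial_1\Psi-\phi\,\partial_1\zeta\big)dx=W\int V\phi\,dx=0 .
\end{equation}

Finally, we expand \eqref{pois} for large $t$, using $(y_1^2+(t-y_2)^2)^{-1}=t^{-2}+2y_2t^{-3}+O(t^{-4})$. The function $V\phi$ is even and has zero impulse. The choices $\xi=V\phi$ and $\xi=\partial_2\zeta$ therefore give
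\begin{equation}\label{a3}
a(t)=O(t^{-4}),\qquad v'(t)=-\frac{2I(\zeta)}{\pi t^3}+O(t^{-4})\qquad\text{as }t\to+\infty .
\end{equation}

Assume that $a\not\equiv0$. By \eqref{a1} and \eqref{a2}, $\int_0^\infty(v-v(t_0))a\,dt=0$ for every $t_0>0$. Since $v$ is strictly decreasing on $(0,\infty)$, the function $a$ cannot have one sign on $(0,t_0)$ and the opposite sign on $(t_0,\infty)$. By \eqref{a1} it takes both signs. So, after replacing $\phi$ by $-\phi$ if necessary, there are $0<t_1<t_2<t_3$ with
\[
a(t_1)>0,\qquad a(t_2)<0,\qquad a(t_3)>0 .
\]
Fix $c>0$ so small that $a+cv'$ has the same sign as $a$ at $-t_3,-t_2,t_1,t_2,t_3$. These signs are $+,-,+,-,+$. By \eqref{a3}, $a+cv'$ is negative at some $t_4>t_3$. But $a+cv'$ is the trace of $\partial_1(\phi+c\,\partial_2\psi)$ on $\partial\Pi$, and $\phi+c\,\partial_2\psi\in\mathcal N$. This contradicts Lemma \ref{le3}.

Thus $a\equiv0$. The extension of $\phi$ by zero then solves $-\Delta\phi=V\phi$ in $\R^2$, and unique continuation gives $\phi=0$.
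\end{proof}

Lemmas \ref{le2} and \ref{le4} together give the nondegeneracy we need.

\begin{lemma}\label{le5}
If $h\in\mathcal T$ and $q(h)\le0$, then $Vh=c\,\partial_2\zeta$ for some $c\in\R$.
\end{lemma}

\subsubsection{Nonlinear estimates}
Define
\[
\mathcal L(\xi)=\mathcal E(\xi)-WI(\xi)-\mu\Gamma(\xi),\qquad B(s,t)=J(s)+F(t)-st\ge0 .
\]
Recall that $B(s,t)=0$ exactly when $s=f(t)$. Using \eqref{pair}, we find
\begin{equation}\label{LB}
\mathcal L(\zeta)-\mathcal L(\xi)=\int B(\xi,\psi)\,dx-E(\xi-\zeta).
\end{equation}
We also have
\begin{equation}\label{B0}
B(f(t'),t)=\int_{t'}^t\big(f(r)-f(t')\big)\,dr .
\end{equation}
Since $f$ is monotone and Lipschitz, this implies
\begin{equation}\label{B1}
B(s,t)\ge\frac{(s-f(t))^2}{2L}\qquad\text{for }0\le s\le\max\zeta,\ \ t\le\max\psi+1 .
\end{equation}

Let $\omega_0$ be as in the definition of stability, and suppose that $\delta=\|\omega_0-\zeta\|_X\le1$. We split the solution as $\omega(t)=\xi(t)+\rho(t)$, where $\xi$ and $\rho$ are carried by the flow of $\omega$ and
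\[
\xi(0)=\min\{\omega_0,\zeta\},\qquad\rho(0)=(\omega_0-\zeta)_+ .
\]
At all times,
\begin{equation}\label{split}
0\le\xi\le\max\zeta,\qquad|\{\xi>0\}|\le|A|,\qquad\rho\ge0,\qquad\|\rho\|_1+\|\rho\|_2\le\delta .
\end{equation}
Below, $C$ denotes constants that depend only on $\zeta$ and $f$.

\begin{lemma}\label{le6}
For all $t$,
\[
\mathcal L(\zeta)-\mathcal L(\xi(t))+\frac W2I(\rho(t))\le C\delta .
\]
\end{lemma}

\begin{proof}
The function $J$ is nondecreasing on $[0,\infty)$, and $\xi(t)$ is a rearrangement of $\xi(0)\le\zeta$. Hence $\int J(\xi)\,dx\le\int J(\zeta)\,dx$ and $\Gamma(\xi)\le\Gamma(\zeta)$. Conservation of impulse gives $I(\xi)\le I(\zeta)+\delta-I(\rho)$.

The norm $\|\omega(t)\|_X$ is conserved, so \eqref{G2} yields $\G\omega\le C+Wx_1/2$. By conservation of energy,
\[
E(\xi)\ge E(\omega_0)-\int\rho\,\G\omega\,dx\ge E(\zeta)-C\delta-\frac W2I(\rho).
\]
Adding these estimates proves the lemma.
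\end{proof}

Let $d(t)=\inf_s\|\omega(t)-\zeta(\cdot+s\mathbf e_2)\|_X$.

\begin{lemma}\label{le7}
There are $\varepsilon_0,C_0>0$, independent of $\omega_0$ and $t$, such that $d(t)\le\varepsilon_0$ implies $d(t)^2\le C_0\delta$.
\end{lemma}

\begin{proof}
If not, there are solutions and times for which the distances $\varepsilon_n>0$ tend to zero while $\delta_n=o(\varepsilon_n^2)$. Let $\omega_n=\xi_n+\rho_n$ be the corresponding vorticities, translated so that $\|\omega_n-\zeta\|_X\le2\varepsilon_n$. Lemma \ref{le6} and \eqref{split} are not affected by the translation. Set
\[
\eta_n=\frac{\xi_n-\zeta}{\varepsilon_n}.
\]
Fix a half-disc $D\supset A$ outside which $\psi\le-Wx_1/2$.

\smallskip
\emph{Step 1: compactness.} Outside $D$ we have $\rho_n\le\omega_n-\zeta$. With \eqref{split} this gives $I(\rho_n)\le C\delta_n+2\varepsilon_n$, so $\|\eta_n\|_X$ is bounded. By \eqref{LB} and Lemma \ref{le6},
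\begin{equation}\label{main}
\int B(\xi_n,\psi)\,dx+\frac W2I(\rho_n)\le\varepsilon_n^2\big(E(\eta_n)+o(1)\big)\le C\varepsilon_n^2 .
\end{equation}
Outside $D$ we have $B(\xi_n,\psi)\ge Wx_1\xi_n/2$. Therefore
\begin{equation}\label{tail}
\|\rho_n\|_X=o(\varepsilon_n),\qquad\int_{\Pi\setminus D}x_1|\eta_n|\,dx\to0 .
\end{equation}
Along a subsequence, $\eta_n\rightharpoonup\eta$ in $L^2(\Pi)$, and $\eta=0$ outside $D$. By \eqref{tail} and \eqref{G3} with $a=1/2$, we have $E(\eta_n\chi_{\Pi\setminus D})\to0$. Hence $E(\eta_n)\to E(\eta)$.

\smallskip
\emph{Step 2: the second variation.} Let $h$ be bounded and vanish outside $D$. By the definition of $B$,
\[
B(\xi_n,\psi)=B(\xi_n,\psi+\varepsilon_nh)+\varepsilon_n^2h\eta_n-\big[F(\psi+\varepsilon_nh)-F(\psi)-\varepsilon_nh\zeta\big].
\]
By dominated convergence, the integral of the bracket is $\frac12\varepsilon_n^2\int Vh^2dx+o(\varepsilon_n^2)$, and $(f(\psi+\varepsilon_nh)-\zeta)/\varepsilon_n\to Vh$ in $L^2$. So \eqref{main} and \eqref{B1} give
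\begin{equation}\label{lim}
\frac1{2L}\limsup_{n\to\infty}\|\eta_n-Vh\|_2^2+\int\Big(h\eta-\frac12Vh^2\Big)dx\le E(\eta).
\end{equation}
Choosing $h$ supported in $\{V=0\}$ shows that $\eta=0$ a.e.\ there. Write $\eta=Vh_*$. Choosing for $h$ the truncations of $h_*$ shows that $\int Vh_*^2\,dx\le2E(\eta)$. In other words, $h_*\in L^2_V$ and $q(h_*)\le0$.

\smallskip
\emph{Step 3: the conservation laws.} We have $|I(\xi_n)-I(\zeta)|\le\delta_n+I(\rho_n)=o(\varepsilon_n)$. With \eqref{tail}, this gives $\int x_1\eta\,dx=0$.

Let $K\in C^2(\R)$ with $K(0)=K'(0)=0$. The function $\xi_n$ is a rearrangement of a function with values in $[0,\max\zeta]$ whose $L^1$ distance to $\zeta$ is at most $\delta_n$. Thus $\int(K(\xi_n)-K(\zeta))\,dx=O(\delta_n)$, and Taylor's formula gives
\[
\varepsilon_n\int K'(\zeta)\eta_n\,dx=O(\delta_n)+O\big(\|\xi_n-\zeta\|_2^2\big)=O(\varepsilon_n^2).
\]
Hence $\int K'(\zeta)\eta\,dx=0$. Since $\eta$ vanishes a.e.\ on $\{\zeta=0\}$, the image of the measure $\eta\,dx$ under $\zeta$ is zero. On $\{V>0\}$ we have $\psi=\min\{t\ge0\mid f(t)=\zeta\}$, which is a Borel function of $\zeta$. Therefore $\int g(\psi)\eta\,dx=0$ for every continuous $g$, and $h_*\in\mathcal T$.

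\smallskip
\emph{Step 4: conclusion.} By Lemma \ref{le5}, $\eta=c\,\partial_2\zeta$. Take $h=c\,\partial_2\psi\,\chi_D$ in \eqref{lim}. Then $Vh=\eta$, and the integral on the left equals $E(\eta)$ because $\partial_2\psi\in\mathcal N$. Hence $\eta_n\to\eta$ strongly in $L^2$.

By \eqref{split}, $\eta_n-\eta$ vanishes outside a set of measure at most $2|A|$, so the convergence also holds in $L^1$. By \eqref{tail} it holds in the norm $\|\cdot\|_X$, and
\[
\|\omega_n-\zeta-c\,\varepsilon_n\partial_2\zeta\|_X=o(\varepsilon_n).
\]
Since $\zeta$ is Lipschitz with bounded support, $\|\omega_n-\zeta(\cdot+c\,\varepsilon_n\mathbf e_2)\|_X=o(\varepsilon_n)$. This contradicts the definition of $\varepsilon_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose $\delta_0<\min\{1,\varepsilon_0,\varepsilon_0^2/C_0\}$ and let $\delta\le\delta_0$. The function $d$ is continuous and $d(0)\le\delta<\varepsilon_0$. By Lemma \ref{le7} it never takes the value $\varepsilon_0$. Hence $d(t)<\varepsilon_0$ and $d(t)^2\le C_0\delta$ for all $t$.
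\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
We write $\mathcal A=\mathcal A_{\kappa,m}$. A function is called Steiner symmetric if it is even in $x_2$ and nonincreasing in $|x_2|$.

\subsubsection{Variational problem}
Consider a uniform circular patch of circulation $\kappa$ and height $f(1)$, centered at $(m/\kappa,0)$. As $m\to\infty$ its energy tends to infinity, while $\int J\,dx$ is finite and constant. This shows that $e(\kappa,m)>0$ for large $m$.

\begin{lemma}\label{le8}
If $\xi_n\in\mathcal A$ are Steiner symmetric and $\xi_n\rightharpoonup\xi$ in $L^p$, then $\xi\in\mathcal A$ and $E(\xi_n)\to E(\xi)$. Moreover $e(\kappa,m)$ is finite and is attained.
\end{lemma}

\begin{proof}
Clearly $\xi$ belongs to $\mathcal A$ and is Steiner symmetric. For the convergence, it suffices to show that the part of $\xi_n$ (and of $\xi$) outside a large rectangle has uniformly small energy.

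The part in $\{x_1>R\}$ has mass at most $m/R$. Its energy is small for large $R$, by \eqref{G3} with $r<p$ and interpolation.

For the part in $\{x_1\le R,\ |x_2|>T\}$, we split the double integral according to the size of $|x-y|$. The region $|x-y|<\sigma$ contributes $o(1)$ as $\sigma\to0$, uniformly in $n$ and $T$, by \eqref{G1} and the $L^p$ bound. Elsewhere we use $G\le x_1y_1/(\pi|x-y|^2)$. The region $|x-y|>\ell$ contributes at most $m^2/\ell^2$. If $|x_2|>T>\ell$, Steiner symmetry gives
\[
\int_{\{|y_2-x_2|\le\ell\}}y_1\xi_n(y)\,dy\le\frac{m\ell}{T-\ell}.
\]
So the remaining region contributes at most $m^2\ell/(\sigma^2(T-\ell))$, which is small for large $T$. This proves the first assertion.

By (H3), $J(s)\ge c(s-C)_+^p$ for some $c,C>0$. Hence $\|\xi\|_p^p\le C(1+\int J(\xi)\,dx)$ on $\mathcal A$. By \eqref{G3} with small $a$ and interpolation, $E(\xi)\le C(1+\|\xi\|_p)$ on $\mathcal A$. Thus $e(\kappa,m)<\infty$, and maximizing sequences are bounded in $L^p$. By the Riesz rearrangement inequality in $x_2$, we may take such a sequence to be Steiner symmetric. Since $\int J\,dx$ is weakly lower semicontinuous, any weak limit point is a maximizer.
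\end{proof}

\begin{lemma}\label{le9}
If $e(\kappa,m)>0$, then every maximizer $\zeta$ is a vortex pair with $I(\zeta)=m$.
\end{lemma}

\begin{proof}
For $\xi\in\mathcal A$, compare $\zeta$ with $(1-t)\zeta+t\xi$ and let $t\downarrow0$. By the convexity of $J$, we find that $\zeta$ maximizes the concave functional $\int(\xi\,\G\zeta-J(\xi))\,dx$ on $\mathcal A$.

Both constraints are strict at $\xi=0$. The Kuhn--Tucker theorem therefore provides $W,\mu\ge0$, with $W(m-I(\zeta))=0$, such that $\zeta$ maximizes
\begin{equation}\label{KT}
\int\big(\xi\psi-J(\xi)\big)dx,\qquad\psi=\G\zeta-Wx_1-\mu,
\end{equation}
among all nonnegative $\xi\in L^1\cap L^p$ of finite impulse. Replacing $\zeta$ by $f(\psi)$ on bounded sets, we see that $\zeta=f(\psi)$ a.e. By \eqref{G2} and (H3), $\zeta\le C(1+x_1)$, and so $\zeta\in L^2$.

To see that $W>0$, let $\zeta_\tau=\zeta(\cdot-\tau\mathbf e_1)$ for $\tau>0$, extended by zero. Using it in \eqref{KT}, we get
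\[
W\tau\,\Gamma(\zeta)\ge\int(\zeta_\tau-\zeta)\,\G\zeta\,dx=E(\zeta_\tau)-E(\zeta)-E(\zeta_\tau-\zeta).
\]
We have $|\int(\zeta_\tau-\zeta)\varphi\,dx|\le\tau\|\zeta\|_2\|\nabla\varphi\|_2$ for $\varphi\in C_c^\infty(\Pi)$, so the last term is $O(\tau^2)$. The kernel $G(x+\tau\mathbf e_1,y+\tau\mathbf e_1)$ has a positive derivative in $\tau$. Since $\zeta\not\equiv0$, Fatou's lemma gives $\liminf_{\tau\to0}\tau^{-1}(E(\zeta_\tau)-E(\zeta))>0$. Hence $W>0$ and $I(\zeta)=m$.

Now \eqref{G2} shows that $\zeta$ is supported in a strip $\{x_1\le R\}$, and so $\zeta$ is bounded. It follows that
\[
|\nabla\G\zeta(x)|\le C\int\frac{\zeta(y)}{|x-y|}\,dy\to0\qquad\text{as }|x|\to\infty .
\]
Since $\G\zeta=0$ on $\partial\Pi$, we get $\G\zeta<Wx_1$ in the strip for large $|x_2|$. Thus the support of $\zeta$ is bounded.
\end{proof}

\subsubsection{The second-order condition}

\begin{lemma}\label{le10}
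Let $f$ satisfy (H1), and let $\zeta$ be a vortex pair with core $A$. Consider the functions $\xi=f(\psi+h)$, where $h$ vanishes outside $A$ and $\|h\|_\infty$ is small.
\begin{itemize}
\item[(a)] If $\mathcal L(\xi)\le\mathcal L(\zeta)$ for all such $\xi$ with the circulation and the impulse of $\zeta$, then $q(h)\ge0$ whenever $\int Vh\,dx=\int x_1Vh\,dx=0$.
\item[(b)] If $\mathcal L(\xi)\le\mathcal L(\zeta)$ for all such $\xi$ with the circulation of $\zeta$, then $q(h)\ge0$ whenever $\int Vh\,dx=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (a). By density we may assume that $h$ is bounded and vanishes outside $A$. Put
\[
\xi=f\big(\psi+\varepsilon h+(\alpha x_1+\beta)\chi_A\big).
\]
The map $(\varepsilon,\alpha,\beta)\mapsto(I(\xi),\Gamma(\xi))$ is continuous. By dominated convergence it is differentiable at the origin. Its derivative in $\varepsilon$ is zero. Its derivative in $(\alpha,\beta)$ is the Gram matrix of $x_1$ and $1$ in $L^2_V$, which is invertible. By Brouwer's theorem we can choose $\alpha,\beta=o(\varepsilon)$ so that $\xi$ has the impulse and the circulation of $\zeta$. Then \eqref{LB}, \eqref{B0} and dominated convergence give
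\[
0\le\mathcal L(\zeta)-\mathcal L(\xi)=\frac{\varepsilon^2}2q(h)+o(\varepsilon^2).
\]
For (b), use the same argument with $\alpha=0$ and only the constraint on $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Maximizers exist by Lemma \ref{le8}. They are vortex pairs with impulse $m$ by Lemma \ref{le9}. By Lemma \ref{le10}(a), each of them satisfies condition (ii) of Theorem \ref{thm1} with $b=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The solutions of \cite{CLZ} are vortex pairs whose vorticity function is $\lambda f$ or a truncation $\lambda f(\min\{\cdot,s_0\})$. Both satisfy (H1). They are constructed as maximizers of the corresponding functional $\mathcal E-WI$ among bounded nonnegative functions of circulation at most $\kappa$ supported in a fixed rectangle. This rectangle contains the core, so Lemma \ref{le10}(b) applies. Hence $q\ge0$ on a hyperplane, and condition (i) of Theorem \ref{thm1} holds.
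\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
We take $\kappa=m=1$ and $p=2$. The idea is to let a diffuse core compete with a concentrated one. Let $\Lambda>4$ be large, and for $0\le s<\Lambda$ and $\tau\ge0$ put
\[
J_0(s)=\int_0^s\frac{r\,dr}{\Lambda-r},\qquad j(s)=\int_0^s\min\{(r-1)_+,1\}\,dr,\qquad J_\tau=J_0+\tau j .
\]
Set $J_\tau=+\infty$ outside $[0,\Lambda)$. The derivative $J_\tau'$ is an increasing bijection from $[0,\Lambda)$ onto $[0,\infty)$, with slope at least $1/\Lambda$. Let $f_\tau$ be its inverse, extended by zero. Then $f_\tau$ is bounded and Lipschitz, satisfies (H1)--(H3), and has $J_\tau$ as the conjugate of its primitive.

Let $\mathcal E_\tau$ be the corresponding functional, $e_\tau$ its maximum on $\mathcal A_{1,1}$, and
\[
N(\xi)=\int j(\xi)\,dx .
\]
Since $(s-2)_+\le j(s)\le s$, we have $0\le N\le1$ on $\mathcal A_{1,1}$. In particular $e_\tau$ is continuous in $\tau$. Write $\ell=(8\pi)^{-1}\log\Lambda$.

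\begin{lemma}\label{le11}
There is an absolute constant $C_1$ such that, for large $\Lambda$ and all $\tau\ge0$,
\[
e_\tau>0,\qquad e_\tau\ge\ell-\tau-C_1,\qquad\mathcal E_\tau(\xi)\le\ell N(\xi)^2-\tau N(\xi)+C_1\quad(\xi\in\mathcal A_{1,1}).
\]
\end{lemma}

\begin{proof}
Consider the characteristic function of the disc of area one centered at $(1,0)$. It has a fixed positive energy, $N=0$, and $\int J_0\,dx\le1/(\Lambda-1)$. This gives the first inequality.

Consider next the patch of height $\Lambda/2$ on the disc of area $2/\Lambda$ with the same center. It has $E\ge\ell-C$, $\int J_0\,dx\le1$ and $N\le1$. This gives the second inequality.

For the third we may assume that $\xi\le\Lambda$. Let $\tilde\xi=(\xi-2)_+$, whose mass is at most $N(\xi)$. Then
\[
\int\log_+\frac1{|x-y|}\,\tilde\xi(y)\,dy\le\frac{N(\xi)}2\log\Lambda+\Lambda\int_{\R^2}\log_+\frac1{\sqrt\Lambda\,|z|}\,dz=\frac{N(\xi)}2\log\Lambda+\frac\pi2 .
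\]
Now estimate $E(\xi)$ by \eqref{G1}. The terms involving $\min\{\xi,2\}$ or the last two logarithms are bounded by absolute constants. Hence $E(\xi)\le\ell N(\xi)^2+C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $\Lambda$ so large that Lemma \ref{le11} holds and $\ell>6C_1$. No maximizer of any $\mathcal E_\tau$ has $N=1/2$. Indeed, averaging the two lower bounds for $e_\tau$ would then give
\[
\frac{\ell-\tau-C_1}2\le e_\tau\le\frac\ell4-\frac\tau2+C_1,
\]
that is, $\ell\le6C_1$.

Let $T_+$ be the set of $\tau\ge0$ for which some maximizer has $N>1/2$, and let $T_-$ be the set for which some maximizer has $N<1/2$. These sets cover $[0,\infty)$. By Lemma \ref{le11}, every maximizer satisfies
\[
\ell N^2\ge\ell-\tau-2C_1,\qquad\tau N\le\ell+C_1 .
\]
So small $\tau$ belong only to $T_+$, and large $\tau$ only to $T_-$.

We claim that both sets are closed. It is enough to consider $\tau_n\to\tau>0$. Let $\zeta_n$ be maximizers of $\mathcal E_{\tau_n}$. By Lemmas \ref{le9} and \ref{le1} we may translate them to be Steiner symmetric, and we may assume that $\zeta_n\rightharpoonup\zeta$ in $L^2$. By Lemma \ref{le8}, $E(\zeta_n)\to E(\zeta)$. Both $\int J_0\,dx$ and $N$ are weakly lower semicontinuous, and $e_{\tau_n}\to e_\tau$. It follows that $\zeta$ maximizes $\mathcal E_\tau$ and that $N(\zeta_n)\to N(\zeta)$. As $N(\zeta)\ne1/2$, the claim follows.

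Since $[0,\infty)$ is connected, there is $\tau\in T_+\cap T_-$. For $f=f_\tau$ we thus have two maximizers with different values of $N$. They are not rearrangements of each other, because $N$ is invariant under rearrangement.
\end{proof}

\end{document}
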